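\documentclass[nofootinbib,amsmath,amssymb]{revtex4}

\newcommand{\tr}{\text{tr}}
\newcommand{\Tr}{\text{Tr}}
\newcommand{\re}{\text{Re}\,}
\newcommand{\diag}{\text{diag}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}

\begin{document}

\title{Exact source terms with a positive weight in high energy QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the source terms of the color glass condensate can be chosen so that a quantum target is described exactly by a probability distribution of classical charges. For color SU(3) the gauge invariant term $3\,\tr[\rho(1-W^{-1/3})]$, with $W$ the Wilson line and $\rho$ a nonnegative matrix, reproduces the eikonal generating functional of every state of finitely many partons in arbitrarily strong fields. The same holds for SU($N$) with a suitable root. We then give the density of states in closed form and identify its phase with the Wess-Zumino term. The exact source terms are complex, and we show that no real local source terms can reproduce even one color dipole. The form $\tr[\rho\ln W]$, which is a limit of ours, is never exact with a positive weight. Its least possible error near $W=1$ decays exponentially in $n$ for $n$ uncorrelated partons and does not decay for $n$ dipoles.
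\end{abstract}
\maketitle

\section{introduction}

A hadron at high energy contains too many gluons for Quantum Chromodynamics (QCD) to be treated at a fixed order, even when the coupling is weak~\cite{GLR}. The color glass condensate deals with this by replacing the fast partons with a classical color source $\rho$ for the slow gluons~\cite{MV}. The theory is specified by a weight $\cW[\rho]$, which is meant to be a probability distribution~\cite{Iancu}, and by source terms that couple $\rho$ to the temporal Wilson line $W[A^-]$. Quantum corrections then lead to the JIMWLK equation~\cite{JIMWLK}. The replacement is justified for a dense target, where the commutators of the charges are small. For a general target it raises two questions.

The first is which source terms are correct. The original choice was $\tr[\rho W]$~\cite{JIMWLK}, and $\tr[\rho\ln W]$ was proposed from Wong's equations~\cite{JJV}. Fukushima~\cite{F1} obtained the logarithm from the eikonal quark and gluon determinants. He later argued that it reproduces color dipoles for a large number of colors~\cite{F2}, and it remains in use~\cite{NV}. For uncorrelated partons the cubic and quartic corrections to the Gaussian weight are known~\cite{JV,DJP}. For a general state, however, the weight has been identified with a Wigner function~\cite{LK}, which is not positive~\cite{SW}. Color correlations in the proton can even violate a Bell inequality~\cite{DK}. The closest exact formula with a positive weight is Kirillov's character formula~\cite{Kirillov}, in which the logarithmic form is multiplied by a $\rho$-independent factor. It applies to traces, and therefore not to targets whose color orientations at different points are correlated.

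The second question is how noncommutativity is represented. One may add a Wess-Zumino term~\cite{KL,Hatta}, or multiply the naive coupling by a density of states~\cite{F1}. The latter was given as a formal series of derivatives of a delta functional, and its relation to the former was left open in Refs.~\cite{F1,F2}.

Our main result, Eq.~(\ref{eq:main}), answers the first question. One gauge invariant source term, linear in $\rho$ and independent of the target, is exact with a positive weight for every target and every field. To our knowledge no source terms with these properties were known. Section~\ref{sec:density} uses the same integral to answer the second question. In Sec.~\ref{sec:real} we prove that the imaginary part of our source terms cannot be removed, and we determine how accurate the logarithmic form can be.

\section{source terms}
\label{sec:source}

We work with SU($N$), $N\ge2$, in the eikonal approximation, and we divide the space $(x^-,\boldsymbol{x}_t)$ into finitely many cells $x$. The fast partons in a cell span a finite-dimensional unitary representation $U_x$ with generators $T^a_x$. The target is an arbitrary density matrix $\sigma$ on the tensor product of these spaces. We write $A=gA^-_at^a$ with $\tr\,t^at^b=\delta^{ab}/2$. The eikonal Hamiltonian $-\sum_xA^a_xT^a_x$ only rotates colors, so integrating out the fast partons gives
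\begin{equation}
 \mathcal{Z}=\int\!\mathcal{D}A\;e^{iS_{\text{YM}}[A]}F[W],\qquad
 F[W]=\Tr\Bigl[\sigma\bigotimes_xU_x(W_x)\Bigr],\qquad
 W_x=\mathcal{P}e^{i\int dx^+A_x}.
\end{equation}
The normalized quark determinant of Ref.~\cite{F1} is the case $F=\prod_x\det[(1+W_x)/2]^4$. The gluon determinant there is singular at $W=1$, and is included once the occupation numbers are cut off. A color dipole has $F=\tr[W_xW_y^\dagger]/N$.

We look for a function $S$, the same for all targets, such that each target has a probability measure $\cW$ with
\begin{equation}
 F[W]=\int\!d\cW(\rho)\,\exp\Bigl\{i\sum_xS(\rho_x,W_x)\Bigr\}.
\label{eq:goal}
\end{equation}
Every $W\in\text{SU}(N)$ equals $e^{iX}$ for a traceless Hermitian $X$ whose eigenvalues lie in an interval of length $2\pi$. This implies $\|X\|\le2\pi(1-1/N)$. The matrix $X$ is unique except on the cut where both ends of the interval are reached. We define $W^{-1/q}=e^{-iX/q}$ and consider
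\begin{equation}
 iS_q(\rho,W)=q\,\tr\bigl[\rho\,(1-W^{-1/q})\bigr]
 =i\rho^aX^a+\frac{1}{2q}\tr[\rho X^2]+\cdots .
\label{eq:Sq}
\end{equation}
Here $\rho$ is a nonnegative Hermitian $N\times N$ matrix, and $\rho^a=\tr[\rho t^a]$ is the color charge in units of $-g$. These terms are invariant under periodic gauge transformations, $W\to VWV^\dagger$ and $\rho\to V\rho V^\dagger$. They reduce to the naive coupling at first order in $A^-$, so the classical equations at $A^-=0$ are unchanged. The logarithmic form is the limit $q\to\infty$.

\subsection{Moderate Fields}

Let $\pi_\mu$ be the polynomial representation of GL($N$) with Young diagram $\mu$ of $|\mu|$ boxes. We realize it inside a tensor power of $\mathbb{C}^N$. Then $\pi_\mu(Z^\dagger)=\pi_\mu(Z)^\dagger$, and $\pi_\mu(\rho)=\pi_\mu(\rho^{1/2})^2\ge0$ for $\rho\ge0$. The diagrams with at most $N-1$ rows give all irreducible representations of SU($N$). Decomposing each $U_x$, we have
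\begin{equation}
 F[W]=\sum_\bl\Tr\bigl[\sigma_\bl\,\pi_\bl(W)\bigr],\qquad
 \pi_\bl(W)=\bigotimes_x\pi_{\lambda_x}(W_x).
\label{eq:blocks}
\end{equation}
The label $\bl$ assigns one such diagram to each cell, and $\sigma_\bl\ge0$ is a diagonal block of $\sigma$ traced over multiplicities.

Let $\omega_m$ be the Wishart distribution, that is, the law of $\rho=\zeta\zeta^\dagger$ for a complex $N\times m$ matrix $\zeta$ with density $\pi^{-Nm}e^{-\tr\,\zeta\zeta^\dagger}$. We need the classical integral~\cite{FK}
\begin{equation}
 \int\!d\omega_m(\rho)\,e^{\tr[\rho(1-Y)]}\,\pi_\mu(\rho)
 =[m]_\mu\,(\det Y)^{-m}\,\pi_\mu(Y^{-1}),\qquad
 [m]_\mu=\prod_{(i,j)\in\mu}(m+j-i),
\label{eq:wishart}
\end{equation}
valid for $\re Y=(Y+Y^\dagger)/2>0$. Let us recall its proof. By Wick's theorem the average of $\rho^{\otimes p}$ is the sum of all permutations of the $p$ factors, each weighted by $m$ to the number of its cycles. This central element acts on the component $\mu$ as $[m]_\mu$~\cite{Jucys}, which settles $Y=1$. The substitution $\zeta\to Y^{-1/2}\zeta$ gives all Hermitian $Y>0$. Both sides are holomorphic on the convex domain $\re Y>0$, so they agree there.

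We now take $m=N-1$, for which $[m]_\bl=\prod_x[m]_{\lambda_x}>0$, and $Y=W^\dagger$, for which the determinant is one. It follows that \textit{for every target, Eq.~(\ref{eq:goal}) holds with $S=S_1$ and the probability measure}
\begin{equation}
 d\cW(\rho)=\sum_\bl\frac{\Tr[\sigma_\bl\,\pi_\bl(\rho)]}{[N-1]_\bl}
 \prod_xd\omega_{N-1}(\rho_x),
\label{eq:weight1}
\end{equation}
\textit{provided that $\re W_x>0$ in every cell.} This covers all orders of perturbation theory in $A^-$. Since $\rho_x$ has a zero eigenvalue, it is determined by its traceless part, and no variable beyond $\rho^a_x$ is involved. In the language of quantum optics (\ref{eq:weight1}) is a Husimi distribution and $e^{iS_1}$ is an antinormally ordered symbol~\cite{CG}.

\subsection{Arbitrary Fields}

To reach all $W$ we must admit a cut. Suppose that $S$ is single valued and has the natural reality property $[iS(\rho,W)]^*=iS(\rho,W^\dagger)$. Then $e^{iS}>0$ whenever $W=W^\dagger$. But a color-averaged quark has $F=\tr W/N$, which is negative at $W=\diag(-1,\dots,-1)$ for even $N$ and at $W=\diag(-1,\dots,-1,1)$ for odd $N$.

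We therefore use a root. Let $q\ge3$ be a multiple of $N$. Then $q>4(1-1/N)$, so the matrices $Z_x=W_x^{1/q}$ belong to
\begin{equation}
 \mathcal{K}=\{Z\in\text{SU}(N):\re Z\ge c\},\qquad
 c=\cos\frac{2\pi(1-1/N)}{q}>0 .
\end{equation}
Let $\cC$ be the class of functions of the $Z_x\in\mathcal{K}$ that can be written as
\begin{equation}
 f(Z)=\int\!d\nu(\rho)\,e^{\sum_x\tr[\rho_x(1-Z_x^\dagger)]},\qquad
 \|\nu\|=\int\!d\nu(\rho)\,e^{(1-c)\sum_x\tr\rho_x}<\infty,
\end{equation}
with a positive measure $\nu$ on the matrices $\rho_x\ge0$. The second condition makes the integral absolutely convergent. The class contains the nonnegative constants. It is closed under sums, including infinite sums for which the norms are summable. It is also closed under products, because the measures are convolved and their norms multiply.

We have to show that each nonzero block
\begin{equation}
 P(Z)=\Tr\bigl[\sigma_\bl\,\pi_\bl(Z)^q\bigr]
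\end{equation}
belongs to $\cC$. This is a polynomial, homogeneous of degree $p_x=q|\lambda_x|$ in $Z_x$. We omit the cells with $p_x=0$, where we put $\rho_x=0$, and we set $p=\sum_xp_x$. The difficulty is that $Z\mapsto\pi_\bl(Z)^q$ is not a representation, so a direct use of (\ref{eq:wishart}) produces weights of both signs. We proceed in three steps.

First we treat a polynomial $Q$ with the same degrees that is real on Hermitian matrices and \textit{strictly} positive whenever all $Z_x\ge0$ are nonzero. It has a unique decomposition $Q=\sum_\bmu Q_\bmu$, where $Q_\bmu$ is a combination of matrix elements of $\pi_\bmu$, and $\mu_x$ has $p_x$ boxes and at most $N$ rows. By uniqueness each $Q_\bmu$ inherits the property $Q(Z^\dagger)=Q(Z)^*$. For $m\ge N$, Eq.~(\ref{eq:wishart}) shows that $Q$ is represented by the real measure
\begin{equation}
 w_m(\rho)\prod_xd\omega_m(\rho_x),\qquad
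 w_m=\sum_\bmu\frac{Q_\bmu}{[m]_\bmu}.
\end{equation}
We are free to increase $m$ because $\det Z_x=1$. As $m\to\infty$ we have $[m]_\bmu/m^p\to1$, so $m^pw_m\to Q$ uniformly on the compact set where all $\rho_x\ge0$ and $\tr\rho_x=1$. By homogeneity $w_m\ge0$ everywhere for large $m$. The norm is finite since $c>0$. Hence $Q\in\cC$.

Second we show that $b-\tr Z_x\in\cC$ for a large constant $b$. Let $B(u)$ be the power series that solves $B=1+uB^3$. By Lagrange inversion the coefficient of $u^n$ in $B^l$ is $\frac{l}{3n+l}\binom{3n+l}{n}$. For small $\xi$ and $u=\xi/(1+\xi)^3$ we have $B=1+\xi$, and thus $2B^3-B^4=(1+\xi)^3(1-\xi)$. This gives
\begin{equation}
 1-\xi=\sum_{n=0}^\infty a_n\frac{\xi^n}{(1+\xi)^{3n+3}},\qquad
 0<a_n=\frac{2}{(n+1)(n+2)}\binom{3n+3}{n}\le8^{n+1}.
\label{eq:series}
\end{equation}
We apply it to $\xi=sZ_{ii}$, where $Z_{ii}$ is a diagonal entry of $Z_x$ and $s>0$ is small. By (\ref{eq:wishart}), $\xi$ is represented by $s\rho_{ii}\,d\omega_1$, whose norm is $sc^{-N-1}$. If $E_{ii}$ denotes the matrix unit, then $\det(Z^\dagger+sE_{ii})=1+sZ_{ii}$. Therefore $1/(1+\xi)$ is represented by $e^{-s\rho_{ii}}d\omega_1$, whose norm is at most $c^{-N}$. Every term of (\ref{eq:series}) thus lies in $\cC$, and the norms are summable when $8s<c^{4N+1}$. So $1-sZ_{ii}\in\cC$, and summing over $i$ proves the claim with $b=N/s$.

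Third we split $P$ into one part of each kind. With $\tau=\prod_x(\tr Z_x)^{p_x}$ we define
\begin{equation}
 Q=P+\epsilon\Bigl[\tau-b^p\prod_x(\det Z_x)^{p_x/N}\Bigr],
 \qquad\text{so that}\qquad
 P=Q+\epsilon\,(b^p-\tau)\quad\text{on }\mathcal{K}.
\label{eq:split}
\end{equation}
Let us write $\tau=\tau_1\cdots\tau_p$, where each factor is one of the traces and lies in $\cC$. Then
\begin{equation}
 b^p-\tau=\sum_{k=1}^pb^{p-k}(b-\tau_k)\,\tau_1\cdots\tau_{k-1}
\end{equation}
lies in $\cC$ by the second step.

Since $N$ divides $p_x$, $Q$ is a polynomial with the same degrees as $P$. It remains to check that $Q>0$ for nonzero $Z_x\ge0$, where we know that $P\ge0$. If some determinant vanishes, then $Q\ge\epsilon\tau>0$. Otherwise we rescale so that all $\det Z_x=1$, which implies $\tr Z_x\ge N$. In the region $\tau>b^p$ we again have $Q>0$. The region $\tau\le b^p$ is a compact set of positive definite matrices. There $\pi_\bl(Z)^q$ is positive definite, so $P$ has a minimum $P_{\min}>0$. Choosing $0<\epsilon<P_{\min}/b^p$ makes $Q>0$ there too. The first step now gives $Q\in\cC$, and hence $P\in\cC$.

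We add the measures of all blocks and rescale $\rho\to q\rho$. The total mass is $F[1]=1$. We have reached our main result. \textit{Let $q\ge3$ be a multiple of $N$. For every target there is a probability measure $\cW$ on the matrices $\rho_x\ge0$ such that}
\begin{equation}
 F[W]=\int\!d\cW(\rho)\,\exp\Bigl\{q\sum_x\tr\bigl[\rho_x(1-W_x^{-1/q})\bigr]\Bigr\}
\label{eq:main}
\end{equation}
\textit{for all $W_x\in\text{SU}(N)$. The integral converges absolutely and uniformly in $W$, and on the cut it holds for every admissible choice of $X$.}

For QCD we may take $q=3$. By averaging, $\cW$ can be made invariant under all color rotations that preserve $\sigma$. In particular any ensemble with a bounded number of dipoles is reproduced exactly at finite $N$, which is the requirement posed for $N\to\infty$ in Ref.~\cite{F2}.

The three steps have relatives in other subjects. Inverse powers of determinants as Laplace transforms of positive measures are studied in Ref.~\cite{SS}. Positive expansions of the type (\ref{eq:series}) are the idea behind Bernoulli factories~\cite{NP}, and the splitting (\ref{eq:split}) follows the pattern of Archimedean positivity certificates~\cite{Krivine}.

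\section{density of states}
\label{sec:density}

We now turn to the representation with the naive coupling and a time dependent charge. We consider one cell, since several cells only require tensor products. We set $m=N-1$ and define, on the parton space,
\begin{equation}
 dE(\rho)=\bigoplus_\lambda\frac{\pi_\lambda(\rho)}{[m]_\lambda}\,d\omega_m(\rho),\qquad
 \hat U(Z)=\bigoplus_\lambda(\det Z)^m\pi_\lambda(Z),
\end{equation}
where the sums include multiplicities. The representation $\hat U$ of GL($N$) extends $U$. Equation~(\ref{eq:wishart}) with $Y=1-i\varepsilon A$ reads
\begin{equation}
 \int\!dE(\rho)\,e^{i\varepsilon\rho^aA^a}=\hat U\bigl((1-i\varepsilon A)^{-1}\bigr).
\label{eq:slice}
\end{equation}
Let us cut the time interval into $L$ steps of length $\varepsilon$ and multiply these identities in time order. For a continuously differentiable field of any size, the ordered product of the $(1-i\varepsilon A_k)^{-1}$ is $W+O(1/L)$. Therefore
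\begin{equation}
 F[W]=\int\!d\mathcal{N}_L\;e^{i\varepsilon\sum_k\rho^a_kA^a_k}+O(1/L),\qquad
 d\mathcal{N}_L=\sum_\lambda\frac{\Tr[\sigma_\lambda\pi_\lambda(\rho_L\cdots\rho_1)]}{([m]_\lambda)^L}
 \prod_{k=1}^Ld\omega_m(\rho_k).
\label{eq:density}
\end{equation}
The regularized density of states is thus an ordinary complex measure. In each block it is obtained by replacing the Wilson line in $F$ with the time ordered product of the charge matrices.

To find its phase we take a color-averaged representation $\lambda$, so that the density is proportional to $\Tr\,\pi_\lambda(\rho_L\cdots\rho_1)$. We sample the $\rho_k$ from a path $\rho=hrh^\dagger$. Here $h(x^+)$ is unitary, $r(x^+)=\diag(r_1,\dots,r_N)$ has $r_1>\dots>r_N=0$, and both are smooth and periodic. The trace is that of the ordered product of the factors $\pi_\lambda(r(x_k^+))\,\pi_\lambda(h_k^\dagger h_{k-1})$. Every weight other than the highest is $\lambda$ minus a nonempty sum of simple roots. Hence
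\begin{equation}
 \pi_\lambda(r(x^+_k))=\Bigl[\prod_{i<N}r_i(x^+_k)^{\lambda_i}\Bigr](\Pi_0+D_k),\qquad
 \|D_k\|\le\theta=\max_{i,\,x^+}\frac{r_{i+1}}{r_i}<1,
\end{equation}
where $\Pi_0$ projects on the highest weight vector and $D_k$ acts on its orthogonal complement.

We expand the product in $\Pi_0$ and $D_k$. The overlaps $\pi_\lambda(h_k^\dagger h_{k-1})$ are unitary and equal to $1+O(1/L)$. The term containing only $\Pi_0$ is $\prod_k[1-\varepsilon\sum_i\lambda_i(h^\dagger\partial^-h)_{ii}+O(L^{-2})]$. A maximal run of $l$ factors $D_k$ is entered and left through off-diagonal blocks of the overlaps. It therefore costs $O(\theta^l/L^2)$, and it has $L$ possible positions. All terms containing both $\Pi_0$ and some $D_k$ add up to at most $e^{O(1/L)}-1$ in modulus, and the term without $\Pi_0$ is $O(\theta^L)$. We obtain
\begin{equation}
 \Tr\,\pi_\lambda(\rho_L\cdots\rho_1)=\Bigl[\prod_k\prod_{i<N}r_i(x^+_k)^{\lambda_i}\Bigr]
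 \bigl[e^{iS_{\text{WZ}}}+O(1/L)\bigr],\qquad
 S_{\text{WZ}}=i\oint\!dx^+\,\tr\bigl[\diag(\lambda)\,h^\dagger\partial^-h\bigr].
\end{equation}
\textit{On such paths the phase of the density of states converges to the Wess-Zumino term.} For SU(2) it is the term of Ref.~\cite{Hatta}. The appearance of this term in path integrals for Wilson lines is well known~\cite{AFS}. What (\ref{eq:density}) adds is an explicit measure from which both the Wilson line and the Wess-Zumino term can be read off.

\section{real source terms}
\label{sec:real}

The factor $e^{iS_q}$ has modulus at least one, whereas the logarithmic form gives a pure phase. We now show that positivity of the weight forces the modulus to exceed one somewhere.

\subsection{Color Dipole}

Let $R$ be a nontrivial irreducible representation of dimension $d$. The singlet formed from $R$ in one cell and its conjugate in another has $F(W,W')=\Tr\,R(WW'^\dagger)/d$. We compare it with
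\begin{equation}
 G(W,W')=\int\!d\cW(\rho)\,e^{iS(\rho,W)+iS'(\rho,W')},\qquad
 \text{Im}\,S\ge0,\quad\text{Im}\,S'\ge0 .
\label{eq:local}
\end{equation}
Here $\rho$ ranges over any probability space, and $S$ and $S'$ are any measurable functions. We restrict $W$ and $W'$ to a nonempty open set $\Omega\subset\text{SU}(N)$, which may be arbitrarily small, and give $\Omega$ the normalized Haar measure. The argument is a Bell inequality of Grothendieck's type~\cite{Pisier}.

Let $\mathcal{V}\subset L^2(\Omega)$ be the $d^2$-dimensional span of the matrix elements of $R$. Let $\kappa$ be the maximum of $\|f\|_1^2$ over $f\in\mathcal{V}$ with $\|f\|_2=1$. We claim that $\kappa<1$. Otherwise some nonzero $f$ has constant modulus on $\Omega$, and by analyticity on the whole group. For $H$ conjugate to $\diag(1,-1,0,\dots,0)$, the function $f(We^{i\theta H})$ is a trigonometric polynomial of constant modulus, and so equals $f(W)e^{ij\theta}$ with an integer $j$. This integer depends continuously on $H$ and changes sign under $H\to-H$. The conjugates form a connected set containing both $H$ and $-H$, so $j=0$. Since they span the Lie algebra, $f$ is constant. This is impossible because $f$ has zero mean on the group.

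Let $\Pi$ be the orthogonal projector on $\mathcal{V}$ and $\{e_\alpha\}$ an orthonormal basis. We define
\begin{equation}
 \mathcal{B}[G]=\int_\Omega\!dW\!\int_\Omega\!dW'\sum_\alpha e_\alpha(W)^*e_\alpha(W')\,G(W,W').
\end{equation}
The kernel has $L^2$ norm $d$, so $|\mathcal{B}[G]|\le d\sup|G|$ for any bounded $G$. If $|u|\le1$, then $\|\Pi u\|_2^2=\langle\Pi u,u\rangle\le\|\Pi u\|_1\le\sqrt\kappa\,\|\Pi u\|_2$. For $|u|,|u'|\le1$ it follows that $|\mathcal{B}[u(W)u'(W')^*]|=|\langle\Pi u',\Pi u\rangle|\le\kappa$. Averaging over $\rho$ gives $|\mathcal{B}[G]|\le\kappa$ for (\ref{eq:local}). On the other hand $\mathcal{B}[F]=\sum_{ij}\|R_{ij}\|_2^2/d=1$. Hence \textit{every choice of real or absorptive local source terms with a positive weight obeys}
\begin{equation}
 \sup_{W,W'\in\Omega}|F-G|\ge\frac{1-\kappa}{d}>0 .
\label{eq:bell}
\end{equation}

For a quark dipole and $\Omega=\text{SU}(3)$ we can make the gap explicit. A normalized $f=\tr[MW]$ has $\tr M^\dagger M=3$ and $|f|\le3$. Decomposing $f^2$ into the sextet and the antitriplet gives $\|f\|_4^4=[27-\tr(M^\dagger M)^2]/12\ge3/2$. Then
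\begin{equation}
 \tfrac12\le\bigl\||f|^2-1\bigr\|_2^2\le16\,\bigl\||f|-1\bigr\|_2^2=32\,(1-\|f\|_1).
\end{equation}
Thus $\kappa\le(63/64)^2$, and the right-hand side of (\ref{eq:bell}) exceeds $1/100$.

\subsection{Logarithmic Form}

The most favorable target for the logarithm consists of $n$ uncorrelated, color-averaged partons in one cell. Let them be in a representation $R$, possibly reducible, on which the group acts nontrivially. Then $F=\varphi(X)^n$ with $\varphi(X)=\Tr\,R(e^{iX})/\dim R$. The quark determinant of Ref.~\cite{F1} has this form, with $R$ the exterior algebra of $\mathbb{C}^N$. In this subsection $\rho$ and $X$ are vectors with $D=N^2-1$ components. We define the least possible error
\begin{equation}
 \delta_n=\inf_{\cW}\,\sup_{|X|\le r}\Bigl|\varphi(X)^n-\int\!d\cW(\rho)\,e^{i\rho\cdot X}\Bigr|,
\end{equation}
where $\cW$ runs over probability measures. We shall show that \textit{for every sufficiently small $r>0$ there are constants $c_1,c_2>0$ such that, for all large $n$,}
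\begin{equation}
 e^{-c_1n}\le\delta_n\le e^{-c_2n}.
\label{eq:exp}
\end{equation}

The function $\Gamma(y)=\ln\varphi(-iy)$ is real for real $y$, and $\Gamma(y)=v\,y\cdot y/2+O(|y|^3)$ with $v>0$. Let $I=[-r,r]^D$. We take $r\le1$ so small that $\Gamma$ is analytic and $\|\Gamma''(y+iX)-v\|\le v/2$ for $|y|\le r$ and $X\in2I$. Taylor's formula then gives
\begin{equation}
 0\le\Gamma(y)\le v|y|^2,\qquad y\cdot\nabla\Gamma(y)\ge\tfrac12v|y|^2,\qquad
 \re\Gamma(y+iX)\le\Gamma(y)-\tfrac14v|X|^2 .
\label{eq:taylor}
\end{equation}

We begin with the upper bound. Let $\psi$ be a smooth, real, even function equal to one on $I$ and supported in $2I$. Let $w(\rho)=(2\pi)^{-D}\int dX\,e^{-i\rho\cdot X}\varphi^n\psi$. This real weight is exact on $I$, so we only need to bound its negative part $w_-$. Put $\eta=r/4$. For $|y|\le\eta$ with $\rho\cdot y\ge0$ we shift the integral over $I$ by $-iy$. By (\ref{eq:taylor}) the side walls of the shift and the region outside $I$ are exponentially small, and uniformly in $\rho$ and $y$,
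\begin{equation}
 (2\pi)^Dw(\rho)=e^{n\Gamma(y)-\rho\cdot y}\int_I\!dX\,e^{n[\Gamma(y+iX)-\Gamma(y)]-i\rho\cdot X}
 +O(e^{-nvr^2/8}).
\end{equation}
If $|\rho|\le nv\eta/2$, the second inequality in (\ref{eq:taylor}) shows that the minimum of $n\Gamma(y)-\rho\cdot y$ over $|y|\le\eta$ is a stationary point, with $\rho\cdot y\ge0$. At that point, after the rescaling $X\to X/\sqrt n$, the integrand is bounded by $e^{-v|X|^2/4}$ and tends to $e^{-X\cdot\Gamma''(y)X/2}$ uniformly in $y$. The real part of the integral is therefore positive for large $n$. If $|\rho|\ge nv\eta/2$, we take $y=\eta\rho/(4|\rho|)$, which makes the prefactor at most $e^{-nv\eta^2/16}$.

In both cases $w_-=O(e^{-\gamma n})$ with a fixed $\gamma>0$. Integration by parts also gives $|w|=O((n/|\rho|)^{D+1})$. We use the first bound for $|\rho|\le e^{\gamma n/(D+1)}$ and the second beyond, and find that $\int w_-$ is exponentially small. The normalized positive part of $w$ differs from $w$ by at most $2\int w_-$ in $L^1$, which proves the upper bound.

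This proof is unchanged if the source term is $\rho\cdot s(X)$ with any odd real-analytic $s(X)=X+O(X^3)$, since we may use $s$ as the coordinate. That includes $\tr[\rho W]$ in the adjoint representation. For these targets no order of the $1/n$ expansion singles out the logarithm.

For the lower bound, let $\cW$ have error $\delta$. For a unit vector $e\in\mathbb{R}^3$ let $H_e=2\sum_{a\le3}e^at^a$, built from the Pauli matrices in the upper left block. Then $\rho\cdot H_e=e\cdot\varrho$ with $\varrho=2(\rho^1,\rho^2,\rho^3)$. The eigenvalues of $H_e$ on the parton space are integers in $[-J,J]$, where $J$ is proportional to $n$. We set $K=2J+1$ and $k=\lceil4\pi/r\rceil$, and define
\begin{equation}
 \Phi(z)=\prod_{j=-J}^{J}\sin^2\frac{\pi(z-j)}{kK}.
\end{equation}
This is a combination of functions $e^{i\theta z}$ with $|\theta|\le r/2$, and the moduli of its coefficients sum to at most one. It vanishes on the spectrum of $H_e$. Applying the error bound at $X=\theta H_e$, where $|X|=2|\theta|$, we obtain
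\begin{equation}
 \int\!d\cW\;\Phi(e\cdot\varrho)\le\delta .
\label{eq:test}
\end{equation}

Suppose that $z$ is at distance at least $1/4$ from the integers. On the circle of length $kK$, the $l$th smallest of its distances to the points $j$ is then at least $l/4$. Using $\sin\pi u\ge2u$ for $0\le u\le1/2$ and $K!\ge(K/3)^K$, we find $\Phi(z)\ge[K!/(2kK)^K]^2\ge(6k)^{-2K}$. When we average over $e$, the variable $e\cdot\varrho$ is uniform on $[-|\varrho|,|\varrho|]$. For $|\varrho|\ge1/2$ such points $z$ fill at least a third of this interval. The probability $\beta$ of $|\varrho|\ge1/2$ therefore satisfies $\beta\le3\delta\,(6k)^{2K}$.

At $X=rH_e/2$, on the other hand, the error bound and (\ref{eq:taylor}) give $\frac78(1-\beta)-\beta\le\delta+e^{-nvr^2/4}$. For large $n$ and $\delta\le1/8$ this implies $\beta\ge1/3$. Thus $\delta\ge(6k)^{-2K}/9$, which completes the proof of (\ref{eq:exp}).

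The inequality (\ref{eq:test}) used only the spectrum of $H_e$, so it applies to any target. With $\delta=0$ its average over $e$ forces $\varrho=0$ almost surely, and likewise for every conjugate SU(2) subgroup. Hence the logarithmic form is exact with a positive weight only if no cell carries color. This agrees with the known nonpositivity of Wigner distributions~\cite{SW}. It also means that the rotationally symmetric extension of the diagonal weight used in Ref.~\cite{F1} cannot be positive.

For correlated targets the error need not even be small. Consider $n$ dipoles joining the same two cells, so that $F(X,X')=(\tr[e^{iX}e^{-iX'}]/N)^n$. Suppose that $\int d\cW\,e^{i\rho\cdot X+i\rho'\cdot X'}$ has error $\delta$ for $|X|,|X'|\le r$. From $F(X,X)=1$ we get $\int d\cW\,|e^{i(\rho+\rho')\cdot X}-1|^2\le2\delta$, and therefore
\begin{equation}
 |F(X+Y,X)-F(Y,0)|\le2\delta+\sqrt{2\delta}.
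\end{equation}
We take $X=rt^3/2$ and $Y=t^1/\sqrt n$. To first order in $Y$, the matrix $e^{i(X+Y)}e^{-iX}$ is generated by $\int_0^1du\,e^{iuX}Ye^{-iuX}$. Its length is $\alpha|Y|$ with $\alpha=\sin(r/4)/(r/4)<1$. The left-hand side thus tends to $e^{-\alpha^2/(4N)}-e^{-1/(4N)}>0$, and $\delta$ stays bounded away from zero as $n\to\infty$.

\section{commutation relation}

Let us finally see where noncommutativity resides. Expanding (\ref{eq:slice}) to first order gives $\int dE=1$ and $\int\rho^a\,dE=T^a$. For any two time slices $k>l$ the density of states (\ref{eq:density}) therefore yields
\begin{equation}
 \langle\rho^a_k\rho^b_l-\rho^b_k\rho^a_l\rangle=\Tr\bigl(\sigma[T^a,T^b]\bigr)
 =if^{abc}\langle\rho^c_k\rangle ,
\end{equation}
exactly and at finite $L$.

In the static form (\ref{eq:main}) the quantum charge is the derivative $-i\delta/\delta A^a(x^+)$, as in Ref.~\cite{F1}. Since (\ref{eq:main}) is an identity in $A$, it generates all time ordered products of the $T^a$. The classical variable fluctuates more than the quantum one. Comparing the second order in $X$ with the help of (\ref{eq:Sq}), we find
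\begin{equation}
 \langle\rho^a\rho^b\rangle_\cW=\tfrac12\Tr\bigl(\sigma\{T^a,T^b\}\bigr)
 +\frac{1}{2q}\bigl\langle\tr[\rho\{t^a,t^b\}]\bigr\rangle_\cW .
\end{equation}
The last term is the noise that accompanies a joint distribution of noncommuting charges. The imaginary part of $S_q$ subtracts it again.

\section{summary}

We showed that the source terms $q\,\tr[\rho(1-W^{-1/q})]$, with $q=3$ for QCD, represent every target exactly by a probability distribution in arbitrary fields. This extends the manifestly gauge invariant form of Ref.~\cite{F1} from particular determinants to all states, and it supplies the positivity that the logarithm lacks. For $\re W>0$ the choice $q=1$ suffices and the weight has the closed form (\ref{eq:weight1}). The same integral gives the density of states, whose phase on smooth paths is the Wess-Zumino term. Real local source terms fail already for one dipole. The logarithmic form has an exponentially small but nonzero error for uncorrelated partons, and a finite error for dense systems of dipoles.

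These results hold in the eikonal approximation for finitely many cells and partons. The weight in (\ref{eq:main}) is not unique, and our construction of it is not linear in the state. We have not derived its evolution with rapidity.

\end{document}
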